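\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MQSym}{\mathbf{MQSym}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\pairing}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Proof}{\noindent\textit{Proof -- }}
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\par\bigskip}

\title{\sf Matrix Quasi-Symmetric Functions\\
as a Centralizer Algebra:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

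\begin{document}
\maketitle

\begin{abstract}
A theorem of Duchamp, Hivert and Thibon maps the algebra of matrix
quasi-symmetric functions onto the convolution algebra spanned by the
homogeneous $GL(V)$-endomorphisms of $T(S^+(V))$, bijectively in degrees
at most $\dim V$. We derive it from the Leibniz rule and the
invertibility of a positive definite operator. The argument is the same
in every dimension. It uses no characters, no complete reducibility and
no double centralizer theorem, and Schur--Weyl duality is not assumed.
\end{abstract}

\section{Introduction}

Our subject is the right-hand arrow of the commutative square of linear
maps
$$
\xymatrix@C=20mm{
\C\SG_d \ar[r]\ar@{->>}[d] & \MQSym_d \ar@{->>}[d]^{\phi}\\
\End_{GL(V)}(V^{\otimes d}) \ar[r] & \End_{GL(V)}(\T_d)
}
$$
in which $V$ is a complex vector space of finite dimension $n$. A
subscript $d$ on one of the following algebras selects its component of
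degree $d$.

\begin{center}
{\footnotesize
\begin{tabular}{|c|c|c|}
\hline
Notation & Algebra & Basis indexed by\\
\hline\hline
$S^+(V)$ & Polynomials without constant term & Nonconstant monomials\\
\hline
$\T=T(S^+(V))$ & Tensor algebra over $S^+(V)$ & Multiwords\\
\hline
$\MQSym$ & Matrix quasi-symmetric functions & Packed matrices\\
\hline
\end{tabular}}
\end{center}

The upper arrow sends a permutation to its matrix, and the lower one
extends an operator by zero from the summand $V^{\otimes d}$ of $\T_d$.
That the left-hand arrow is onto is Schur--Weyl duality. The paper
\cite{DHT} of Duchamp, Hivert and Thibon, which is made of several
separate studies, culminates in the corresponding result for $\MQSym$
(Theorem 5.9 there): $\phi$ takes products to convolutions, it is onto
for every $d$, and it is one-to-one for $d\le n$. This is the theorem
that we prove again, as Theorem~\ref{main} below.

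The difficulty lies in surjectivity. For $d\le n$, it is obtained in
\cite{DHT} by comparing dimensions, with the help of the characters of
$GL(V)$, of ribbon Schur functions, and of an enumeration of double
cosets. The case $d>n$ is then reduced to this one by a lemma on the
extension of equivariant operators from a subspace $U$ to a larger
space.\footnote{The extension given there is not linear as printed. If
$U$ is a line in the plane with basis $a,b$, it extends the identity in
degree $2$ to a map which fixes $a^2$ and $b^2$ and kills $a^2+b^2$. The
lemma itself is true, and follows from Theorem~\ref{main}.}

A quicker way is to quote Schur--Weyl duality, or the equivalent
$(GL,GL)$-duality of Howe \cite{Ho}, but this only moves the difficulty
to the left-hand arrow. When $d\le n$, that arrow can be treated by
evaluation on a generic tensor \cite{CL}. For arbitrary $d$, the usual
proof \cite{Et} shows that $GL(V)$ spans the commutant of $\SG_d$, and
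then applies Maschke's theorem and the double centralizer theorem. After
this, one still has to realize the products of symmetric powers as
summands of $V^{\otimes d}$, and to match double cosets with the
operators of \cite{DHT}.

We work on $\T_d$ directly. The $d$th derivatives of the action of
$GL(V)$ are the blocks of a single operator of the form
$y\mapsto\sum_\alpha\pairing{z_\alpha}{y}z_\alpha$. An equivariant map
commutes with this operator, hence preserves its image, the span of the
$z_\alpha$. Writing this down, and averaging the coefficients, gives the
required element of $\MQSym_d$. The other assertions take a few lines
once the elements of $\MQSym$ are viewed as functions of two words. Only
definitions are taken from \cite{DHT}, and no result is quoted in the
proofs.

The ingredients are classical. Biwords are used for free quasi-symmetric
functions in \cite{DHT}, and for algebras of packed matrices in
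\cite{DLNTT}. Our proof of injectivity is the one of \cite{DHT}. The
derivatives are, up to scalars, the operators of the standard basis of
the Schur algebra \cite{Gr}, and the scalar product is Fischer's
\cite{Fi}. Letting an operator act on several copies of a space, so as
to find an invariant subspace there, is the idea of von Neumann's proof
of the bicommutant theorem \cite{vN}, which is the closest ancestor of
our argument. Gram matrices of invariants are also inverted in the
Weingarten calculus \cite{CMN}, where Schur--Weyl duality is an input.
What we add is the observation that formula (\ref{eq:L}) makes von
Neumann's idea applicable at once, with no commutant to be determined
beforehand.

\section{Background}

\subsection{Multiwords and biwords}

A word over the positive integers is \emph{packed} if its set of letters
is $\{1,\dots,k\}$ for some $k\ge0$. We write $W_d$ for the finite set
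of packed words of length $d$, and $\pack(\alpha)$ for the packed word
obtained from $\alpha$ by an increasing relabelling of its letters. For
any word $v$ of length $d$ and any $\sigma\in\SG_d$, we set
$v\sigma=v_{\sigma(1)}\cdots v_{\sigma(d)}$. For
$I\subseteq\{1,\dots,d\}$, we denote by $v|_I$ the subword in the
positions of $I$, and by $\bar I$ the complement of $I$.

The product of $\T$ is written with a dot, and the vectors of $V$ have
degree~$1$. Given a word $v\in V^d$ of vectors and a word $\alpha$ of
$d$ positive integers, put
\begin{equation}
\binom{v}{\alpha}=m_1\cdot m_2\cdots\ \in\T_d\,,
\qquad m_j=\prod_{i:\,\alpha_i=j}v_i\,,
\end{equation}
the factor $m_j$ being left out if $j$ does not occur in $\alpha$. For
instance, $\binom{abca}{2122}=b\cdot a^2c$. This \emph{biword} is
multilinear in $v$, and
\begin{equation}
\binom{v}{\alpha}=\binom{v}{\pack(\alpha)}
=\binom{v\sigma}{\alpha\sigma}\,.
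\end{equation}

Fix a basis $X=\{x_1,\dots,x_n\}$ of $V$. The dot products of
nonconstant monomials in $X$, or \emph{multiwords}, form a basis of
$\T$. Those of degree $d$ are the $\binom{u}{\alpha}$ with
$(u,\alpha)\in X^d\times W_d$, and two such pairs give the same
multiword exactly when they lie in the same orbit of $\SG_d$.

\subsection{The convolution algebra}

Let $\cc:\T\to\T\otimes\T$ be the algebra morphism which agrees on
$S^+(V)$ with the usual coproduct of $S(V)=\C\oplus S^+(V)\subset\T$,
for which vectors are primitive. Thus
\begin{equation}\label{eq:coprod}
\cc\binom{v}{\alpha}=\sum_{I\subseteq\{1,\dots,d\}}
\binom{v|_I}{\alpha|_I}\otimes\binom{v|_{\bar I}}{\alpha|_{\bar I}}\,.
\end{equation}
The convolution of $f,f'\in\End(\T)$ is
$f\star f'=\mu\circ(f\otimes f')\circ\cc$, where $\mu$ is the dot
product. Its unit is the projection onto $\T_0$. An endomorphism of
$\T_d$ is always extended by zero to the other homogeneous components.

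\subsection{The action of $GL(V)$ and its derivatives}

The natural representation of $GL(V)$ on $\T_d$ is
\begin{equation}\label{eq:rho}
\rho(g)\binom{v_1\cdots v_d}{\alpha}
=\binom{(gv_1)\cdots(gv_d)}{\alpha}\,.
\end{equation}
It is a homogeneous polynomial of degree $d$ in the entries $g_{ab}$ of
$g$, defined by $gb=\sum_{a\in X}g_{ab}\,a$ for $b\in X$. Hence, for
$u,w\in X^d$, the derivative
\begin{equation}
L_{uw}=\frac{\partial^d\rho(g)}
{\partial g_{u_1w_1}\cdots\partial g_{u_dw_d}}\ \in\End(\T_d)
\end{equation}
does not depend on $g$.

Define a Hermitian form on $\T_d$, linear in its second argument, by
\begin{equation}\label{eq:scal}
\pairing{\binom{w}{\alpha}}{\binom{v}{\gamma}}
=\#\{\sigma\in\SG_d\mid v\sigma=w,\ \gamma\sigma=\alpha\}
\end{equation}
for $v,w\in X^d$ and $\alpha,\gamma\in W_d$. Distinct multiwords are
orthogonal, and the scalar square of a multiword is the order of a
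stabilizer. The form is therefore well defined and positive definite.

\begin{lemma}
For all $u,w\in X^d$ and $\mm\in\T_d$,
\begin{equation}\label{eq:L}
L_{uw}\,\mm=\sum_{\alpha\in W_d}
\pairing{\binom{w}{\alpha}}{\mm}\binom{u}{\alpha}\,.
\end{equation}
\end{lemma}

\Proof Let $\mm=\binom{v}{\gamma}$ be a multiword, and apply the Leibniz
rule to (\ref{eq:rho}). Each factor $gv_j$ is linear in $g$, so there is
one term for each $\sigma\in\SG_d$, in which the $i$th derivative falls
on $gv_{\sigma(i)}$. It changes this factor into $u_i$ if
$v_{\sigma(i)}=w_i$, and into $0$ otherwise. Thus
$$
L_{uw}\binom{v}{\gamma}
=\sum_{\sigma:\,v\sigma=w}\binom{u}{\gamma\sigma}\,,
$$
and we collect the terms according to the value of
$\alpha=\gamma\sigma$. \cqfd

\section{Matrix quasi-symmetric functions}

\subsection{Definition}

Consider formal sums of multiwords of bounded degree in an infinite
sequence of variables $t_1<t_2<\cdots$, multiplied by the dot product.
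With $t_\alpha$ standing for the word $t_{\alpha_1}\cdots t_{\alpha_d}$,
these multiwords are the $\binom{t_\alpha}{\beta}$ with $\beta$ packed.
Such a multiword is determined by its exponent matrix, whose $(i,j)$
entry is
\begin{equation}\label{eq:mat}
\#\{k\mid\alpha_k=i,\ \beta_k=j\}\,.
\end{equation}
A finite matrix $A$ of nonnegative integers is \emph{packed} if none of
its rows or columns is zero. The series $\MS_A$ is the sum of the
multiwords whose exponent matrix becomes $A$ when its zero rows are
deleted, and $\MQSym$ is the span of the $\MS_A$.

For $F\in\MQSym$, and any two words $\alpha,\beta$ of positive integers
of the same length, let $F(\alpha,\beta)$ be the coefficient of
$\binom{t_\alpha}{\beta}$ in $F$. It only depends on $\pack(\alpha)$ and
$\pack(\beta)$. Formula (\ref{eq:mat}) is a bijection from the orbits of
$\SG_d$ on $W_d\times W_d$ to the packed matrices of sum $d$, and
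$\MS_A$ gives the characteristic function of the orbit $A$. Hence
\emph{$\MQSym_d$ is the space of all functions on $W_d\times W_d$ such
that}
\begin{equation}\label{eq:inv}
F(\alpha\sigma,\beta\sigma)=F(\alpha,\beta)\qquad(\sigma\in\SG_d)\,.
\end{equation}

A multiword with $p$ factors can be cut into two in $p+1$ ways. So, for
$\gamma$ packed, and with the maximum of the empty word taken to be $0$,
\begin{equation}\label{eq:prod}
(FG)(\alpha,\gamma)=\sum_{k=0}^{\max\gamma}
F(\alpha|_{I_k},\gamma|_{I_k})\,
G(\alpha|_{\bar I_k},\gamma|_{\bar I_k})\,,
\qquad I_k=\{i\mid\gamma_i\le k\}\,.
\end{equation}
The right-hand side is unchanged when $\alpha$ is replaced by
$\pack(\alpha)$, which confirms that $\MQSym$ is an algebra.

\subsection{Convolution}

\begin{definition}
The operator $\phi(F)\in\End(\T)$ associated with $F\in\MQSym$ is given
by
\begin{equation}\label{eq:phi}
\phi(F)\binom{v}{\alpha}
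=\sum_{\beta\in W_d}F(\alpha,\beta)\binom{v}{\beta}
\qquad(d\ge0,\ v\in X^d,\ \alpha\in W_d)\,.
\end{equation}
\end{definition}

By (\ref{eq:inv}), the sum only depends on the orbit of $(v,\alpha)$, so
that the definition makes sense. Formula (\ref{eq:phi}) remains true for
all $v\in V^d$ by multilinearity, and for unpacked $\alpha$ because both
sides only depend on $\pack(\alpha)$. In particular, $\phi$ is
independent of the basis $X$.

For $F=\MS_A$, the formula distributes the vectors of the $i$th factor
in all possible ways, $a_{ij}$ of them going to the $j$th factor of the
result. Thus $\phi(\MS_A)$ is the operator called $f_A$ in \cite{DHT}.

\begin{example}\rm
Let $A=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
$\alpha=112$. The words $\beta$ which contribute are $122$ and $212$,
and $\phi(\MS_A)(ab\cdot c)=a\cdot bc+b\cdot ac$.
\end{example}

\begin{proposition}\label{hom}
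One has $\phi(FG)=\phi(F)\star\phi(G)$, and $\phi(1)$ is the unit of
convolution.
\end{proposition}

\Proof The second assertion is clear. By (\ref{eq:coprod}) and
(\ref{eq:phi}),
$$
(\phi(F)\star\phi(G))\binom{v}{\alpha}
=\sum_{I,\beta,\beta'}F(\alpha|_I,\beta)\,G(\alpha|_{\bar I},\beta')\,
\binom{v|_I}{\beta}\cdot\binom{v|_{\bar I}}{\beta'}\,,
$$
where $\beta\in W_{|I|}$ and $\beta'\in W_{d-|I|}$. Put $k=\max\beta$,
and form a word $\gamma$ by writing $\beta$ in the positions of $I$, and
$\beta'$, with its letters increased by $k$, in those of $\bar I$. The
dot product above is then $\binom{v}{\gamma}$. This construction is a
bijection from the triples $(I,\beta,\beta')$ to the pairs $(\gamma,k)$
with $\gamma\in W_d$ and $0\le k\le\max\gamma$, under which $I=I_k$. By
(\ref{eq:prod}), the sum is therefore
$\sum_\gamma(FG)(\alpha,\gamma)\binom{v}{\gamma}$. \cqfd

\subsection{Interpretation}

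\begin{theorem}[Duchamp--Hivert--Thibon]\label{main}
Let $V$ be a complex vector space of dimension $n$. The canonical map
$\phi$ is a homomorphism from $\MQSym$ to the convolution algebra
$\End(T(S^+(V)))$. For every $d$,
$$
\phi(\MQSym_d)=\End_{GL(V)}\bigl(T(S^+(V))_d\bigr)\,,
$$
and $\phi$ is injective on $\MQSym_d$ if $d\le n$.
\end{theorem}

\Proof The first assertion is Proposition~\ref{hom}. If $F\in\MQSym_d$,
then $\phi(F)\in\End(\T_d)$, and $\phi(F)$ commutes with $\rho(g)$ since
(\ref{eq:phi}) holds for all $v\in V^d$. If $d\le n$, take
$v=x_1\cdots x_d$. The multiwords $\binom{v}{\beta}$, $\beta\in W_d$,
are then distinct, so that all the $F(\alpha,\beta)$ can be read from
(\ref{eq:phi}). This proves injectivity.

Now let $n$ and $d$ be arbitrary, and let $f\in\End(\T_d)$ satisfy
$f\rho(g)=\rho(g)f$ on the open subset $GL(V)$ of $\End(V)$. By
differentiation, $f$ commutes with all the $L_{uw}$.

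Let $E$ be the finite-dimensional space of maps $y:X^d\to\T_d$, with the
scalar product $\pairing{y}{y'}=\sum_u\pairing{y(u)}{y'(u)}$. Let $Z$ be
the subspace spanned by the maps $z_\alpha:u\mapsto\binom{u}{\alpha}$,
for $\alpha\in W_d$, and define $\Lambda:E\to Z$ by
\begin{equation}
\Lambda y=\sum_{\alpha\in W_d}\pairing{z_\alpha}{y}z_\alpha\,.
\end{equation}
Since $\pairing{y}{\Lambda y}=\sum_\alpha|\pairing{z_\alpha}{y}|^2$ is
positive for every nonzero $y\in Z$, the map $\Lambda$ is injective on
$Z$, and so $\Lambda E=Z$. On the other hand, (\ref{eq:L}) says that
\begin{equation}
(\Lambda y)(u)=\sum_{w\in X^d}L_{uw}\,y(w)\,,
\end{equation}
whence $f\circ(\Lambda y)=\Lambda(f\circ y)$. It follows that
$f\circ z_\alpha\in Z$ for all $\alpha$. In other words, there are
scalars $c(\alpha,\beta)$, independent of $u$, such that
\begin{equation}\label{eq:c}
f\binom{u}{\alpha}=\sum_{\beta\in W_d}c(\alpha,\beta)\binom{u}{\beta}
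\qquad(u\in X^d,\ \alpha\in W_d)\,.
\end{equation}

Substituting $u\sigma,\alpha\sigma,\beta\sigma$ for $u,\alpha,\beta$
changes none of these biwords. Hence (\ref{eq:c}) also holds with the
coefficients $c(\alpha\sigma,\beta\sigma)$, and therefore with their
mean
$$
F(\alpha,\beta)=\frac1{d!}\sum_{\sigma\in\SG_d}
c(\alpha\sigma,\beta\sigma)\,.
$$
This function satisfies (\ref{eq:inv}). Thus $F\in\MQSym_d$ and
$f=\phi(F)$. \cqfd

\begin{remark}\rm
For $d\le n$, a solution of $\Lambda y=z_\alpha$ is the map equal to the
generic multiword $\binom{w}{\alpha}$ at $w=x_1\cdots x_d$, and to zero
elsewhere. For $d>n$ there is no generic multiword, but the equation
still has a solution, and this is all that the proof needs.
\end{remark}

\begin{remark}\rm
Applied to an equivariant endomorphism of $V^{\otimes d}$, the theorem
shows that it is a linear combination of permutations of the factors.
Indeed, the multiwords spanning $V^{\otimes d}$ are the
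$\binom{u}{\alpha}$ in which $\alpha$ is a permutation. So the
surjectivity of the left-hand arrow in the Introduction comes out as a
consequence.
\end{remark}

\begin{remark}\rm
The bound $d\le n$ is sharp. Let
$F(\alpha,\beta)=\operatorname{sgn}(\alpha)\operatorname{sgn}(\beta)$ if
$\alpha,\beta\in W_d$ are permutations, and $F(\alpha,\beta)=0$
otherwise. This is a nonzero element of $\MQSym_d$ for which
(\ref{eq:phi}) is alternating in $v$, so that $\phi(F)=0$ when $d>n$.
\end{remark}

\end{document}
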